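\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Weak compact generation in free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether weak compact generation passes from the free Banach lattice $FBL[E]$ to the Banach space $E$. Oikhberg, Taylor, Tradacete and Troitsky conjectured that $FBL[E]$ is generated, as a Banach lattice, by a weakly compact set if and only if $E$ is weakly compactly generated (WCG). We show that this is false: there is a Banach space $E$ which is not WCG and such that $FBL[E]$ is WCG even as a Banach space. The same example works for the free $p$-convex Banach lattices, $1\leq p\leq\infty$. Its density character is the bounding number $\mathfrak b$, and no counterexample has smaller density character. Some open questions are collected at the end.
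\end{abstract}

\maketitle

\section{Introduction}

The free Banach lattice $FBL[E]$ over a Banach space $E$ was constructed by A.~Avil\'es, J.~Rodr\'iguez and P.~Tradacete in \cite{ART}, and weak compactness has been part of its theory from the start. A Banach space is \emph{weakly compactly generated} (WCG) if it is the closed linear span of a weakly compact set. A Banach lattice is \emph{lattice weakly compactly generated} (LWCG) if it is the closed sublattice generated by such a set. J.~Diestel asked whether the two notions agree for Banach lattices. They do when the norm is order continuous \cite{AGLRT}, but free Banach lattices separate them. Indeed, $FBL[E]$ is LWCG whenever $E$ is WCG, while $FBL[\ell_2(\Gamma)]$ is not WCG for uncountable $\Gamma$ \cite{ART}. In contrast, $FBL[c_0(\Gamma)]$ is always WCG \cite{ATV}.

The opposite direction, from the lattice to the space, was taken up by T.~Oikhberg, M.~A.~Taylor, P.~Tradacete and V.~G.~Troitsky. They proved that if $FBL[E]$ is LWCG, then $E$ is a subspace of a WCG space. Since subspaces of WCG spaces need not be WCG, as H.~P.~Rosenthal discovered \cite{Ros}, this leaves a gap, and they put forward the conjecture that \emph{$FBL[E]$ is LWCG if and only if $E$ is WCG} (see \cite[Section 1.3]{OTTT}). We are not aware of any later progress on it. Here we disprove the conjecture, in ZFC and in a strong form: $E$ may fail to be WCG even when $FBL[E]$ is WCG as a Banach space.

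One step of our proof uses an estimate with which S.~Dantas, G.~Mart\'inez-Cervantes, J.~D.~Rodr\'iguez Abell\'an and A.~Rueda Zoca obtained octahedral norms on free Banach lattices \cite[Lemma 2.3 and Theorem 4.1]{DMRR}. The elements of $FBL[X]$ are functions on $X^*$. Evaluation at $x^*$ does not depend linearly on $x^*$, but it respects upper estimates for signed sums, so $c_0$-behaviour in $X^*$ produces $\ell_1$-behaviour in $FBL[X]$. In \cite{DMRR} this gives octahedrality. We use it to restrict the weakly compact subsets of $FBL[X]$, and we find $E$ between $X$ and $FBL[X]$ for a suitable $X$. The space $X$ carries pairs of functionals at distance about $2^{-n}$. A vector of $X$ on which they take the values $2^{-n}$ and $0$ has norm at least one, whereas a lattice expression of norm $2^{-n}$ does the same job. Series of these expressions converge in $FBL[X]$, and their sums prevent $E$ from being WCG. Inside $FBL[E]$ the same series can be formed a second time, with the lattice operations of $FBL[E]$, and subtracting them removes the obstruction.

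Several other ingredients have precedents. Norms given by weighted families of subsets of $\N^{\N}$, one family for each coordinate, come from examples of M.~Talagrand \cite{Tal} and S.~A.~Argyros (see \cite[Section 1.6]{Fab}). The subtraction just mentioned is modelled on the nonlinear splittings of G.~Godefroy and N.~J.~Kalton \cite{GK}. Grothendieck's inequality was used to produce WCG free Banach lattices in \cite{ATV}, and the role of the cardinals $\mathfrak b$ and $\mathfrak d$ for subspaces of WCG spaces was determined in \cite{Avi}.

The paper is arranged as follows. Section \ref{sect:notation} contains the background and two lemmas on compactness. In Section \ref{sect:space} we state the main result, Theorem \ref{theo:main}, construct the space $E$, and prove that it is not WCG. In Section \ref{sect:lattice} we prove that $FBL[E]$ is WCG. In Section \ref{sect:remarks} we show that the density character of the example is the least possible, and we pose some questions.

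\section{Notation and Preliminary Results}\label{sect:notation}

All spaces are real, operators are linear and bounded, and $B_X$ is the closed unit ball of a Banach space $X$. The letter $\theta$, with subscripts, always stands for signs $\pm1$. Note that the closed linear span of countably many weakly compact sets is WCG.

For a Banach space $X$, the \emph{free Banach lattice} $FBL[X]$ comes with a linear isometry $x\mapsto\delta_x$ whose range generates it as a Banach lattice. Every operator $T$ from $X$ into a Banach lattice $Y$ extends uniquely to a lattice homomorphism $\widehat T\colon FBL[X]\longrightarrow Y$, and $\|\widehat T\|=\|T\|$. By \cite{ART}, $FBL[X]$ is a lattice of positively homogeneous functions on $X^*$, with the pointwise operations, in which $\delta_x(x^*)=x^*(x)$ and
\begin{equation}\label{eq:norm}
\|f\|=\sup\left\{\sum_{j=1}^N|f(x_j^*)| : N\in\N,\ x_j^*\in X^*,\ \sup_{x\in B_X}\sum_{j=1}^N|x_j^*(x)|\leq1\right\}.
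\end{equation}
Each evaluation $f\mapsto f(x^*)$ is a continuous lattice homomorphism, and each $f\in FBL[X]$ is $w^*$-continuous on $B_{X^*}$. For $1\leq p\leq\infty$, the free $p$-convex Banach lattice over $X$ is denoted by $FBL^{(p)}[X]$ (see \cite{JLTTT,OTTT}). We only need to know that it is generated, as a Banach lattice, by a copy of $X$, and that $FBL^{(1)}[X]=FBL[X]$.

The first lemma is the form in which we use the idea of \cite[Lemma 2.3]{DMRR}.

\begin{lem}\label{lem:eval}
Let $(x_j^*)$ be a sequence in $X^*$ such that $\|\sum_{j=1}^N\theta_jx_j^*\|\leq1$ for every $N$ and every choice of signs. If $K\subseteq FBL[X]$ is weakly compact, then $\sup_{f\in K}|f(x_j^*)|\longrightarrow0$.
\end{lem}

\begin{proof}
The assumption says that $\sum_j|x_j^*(x)|\leq1$ for every $x\in B_X$. By \eqref{eq:norm}, the formula $Rf=(f(x_j^*))_j$ defines an operator $R\colon FBL[X]\longrightarrow\ell_1$. By Schur's theorem $R(K)$ is norm compact, so the coordinates tend to zero uniformly on it.
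\end{proof}

For a finite family $(f_j)_{j\in F}$ in a Banach lattice $Y$, put
\[
S(f_j:j\in F):=\Big\|\Big(\sum_{j\in F}|f_j|^2\Big)^{1/2}\Big\|,
\]
where the square function is given by the functional calculus \cite[Section 1.d]{LT}. We write $S(f_j)$ when $F$ is clear. This is a norm on $Y^F$ which is increasing in each $|f_j|$, lies between $\|\bigvee_j|f_j|\|$ and $\sum_j\|f_j\|$, and does not change if it is computed in a closed sublattice. Krivine's theorem \cite[Theorem 1.f.14]{LT} states that every operator $T$ between Banach lattices satisfies
\begin{equation}\label{eq:krivine}
S(Tf_j)\leq K_G\|T\|\,S(f_j),
\end{equation}
where $K_G$ is Grothendieck's constant. Applied to the operator from $\ell_\infty(F)$ to $Y$ which sends the unit vectors to the $f_j$, it gives
\begin{equation}\label{eq:signs}
S(f_j)\leq K_G\max_{\theta}\Big\|\sum_{j\in F}\theta_jf_j\Big\|.
\end{equation}

A seminorm $\rho$ on $Y$ is a \emph{lattice seminorm} if $|f|\leq|g|$ implies $\rho(f)\leq\rho(g)$. It is \emph{$2$-concave} if there is a constant $C$ such that $(\sum_j\rho(f_j)^2)^{1/2}\leq C\,S(f_j)$ for all finite families. In any Banach lattice, we denote by $\tau$ the locally convex topology generated by the $2$-concave lattice seminorms. The lattice operations are jointly $\tau$-continuous. If $\varphi\in Y^*$ is positive, then $f\mapsto\varphi(|f|)$ is $2$-concave, because $\sum_j\lambda_j|f_j|\leq(\sum_j|f_j|^2)^{1/2}$ whenever $\sum_j\lambda_j^2\leq1$. Hence $\tau$ is finer than the weak topology.

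\begin{lem}\label{lem:tau}
Let $Y$ be a Banach lattice.
\begin{enumerate}
\item Let $(f_i)_{i\in I}$ be a family in $Y$. Suppose that, for every $\eps>0$, every infinite subset of $I$ contains a nonempty finite set $F$ with $S(f_i:i\in F)\leq\eps|F|^{1/2}$. Then $\{f_i:i\in I\}\cup\{0\}$ is $\tau$-compact.
\item If countably many $\tau$-compact sets generate $Y$ as a Banach lattice, then there is an increasing sequence of $\tau$-compact sets whose union is norm dense in $Y$. In particular, $Y$ is WCG.
\item Let $J$ be a closed ideal of $Y$ and let $T$ be an operator from $J$ into a Banach lattice $Y'$. If $K\subseteq J$ is $\tau$-compact in $Y$, then $T(K)$ is $\tau$-compact in $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\rho$ be a $2$-concave lattice seminorm with constant $C$, and let $\eta>0$. Every finite subset $F$ of $I':=\{i:\rho(f_i)\geq\eta\}$ satisfies $\eta|F|^{1/2}\leq C\,S(f_i:i\in F)$, so $I'$ is finite. Thus each $\tau$-neighbourhood of $0$ contains $f_i$ for all but finitely many $i$.

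(2) Let $K_1,K_2,\ldots$ be the generating sets. Put $Y_1:=K_1$ and
\[
Y_{r+1}:=K_{r+1}\cup(Y_r+Y_r)\cup\big([-r,r]\cdot Y_r\big)\cup\{f\vee g:f,g\in Y_r\}.
\]
These sets increase and are $\tau$-compact, hence weakly compact. Their union is a vector sublattice containing every $K_r$, so it is dense.

(3) Let $\rho'$ be a $2$-concave lattice seminorm on $Y'$, with constant $C$. For $f\in Y$, define
\[
\rho(f):=\sup\{\rho'(Tu):u\in J,\ |u|\leq|f|\}\leq C\|T\|\|f\|.
\]
If $u\in J$ and $|u|\leq|f|+|g|$, the Riesz decomposition property gives $u=u_1+u_2$ with $|u_1|\leq|f|\wedge|u|$ and $|u_2|\leq|g|\wedge|u|$, so that $u_1,u_2\in J$. Therefore $\rho$ is a lattice seminorm. If $u_j\in J$ and $|u_j|\leq|f_j|$, then \eqref{eq:krivine} gives
\[
\Big(\sum_j\rho'(Tu_j)^2\Big)^{1/2}\leq CK_G\|T\|\,S(u_j)\leq CK_G\|T\|\,S(f_j),
\]
so $\rho$ is $2$-concave. Since $\rho'(Tu)\leq\rho(u)$ for $u\in J$, the operator $T$ is continuous from the relative $\tau$-topology of $J$ to the $\tau$-topology of $Y'$.
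\end{proof}

Finally, for $s,t\in\N^\N$ write $s\leq^*t$ if $s(n)\leq t(n)$ for all large $n$. The cardinal $\mathfrak b$ is the least size of a $\leq^*$-unbounded subset of $\N^\N$, and $\mathfrak d$ is the least size of a $\leq^*$-cofinal one. They satisfy $\aleph_1\leq\mathfrak b\leq\mathfrak d\leq2^{\aleph_0}$. Replacing each function by its running maximum, we see that there is an unbounded set of size $\mathfrak b$ made of nondecreasing functions.

\begin{rem}\label{rem:unbounded}
Let $M\subseteq\N$ be infinite and $h\colon M\longrightarrow\N$. Define $\widetilde h(n):=h(\min\{k\in M:k\geq n\})$. If $t$ is nondecreasing and $t(k)\leq h(k)$ for all large $k\in M$, then $t\leq^*\widetilde h$. Consequently, every unbounded set of nondecreasing functions contains some $t$ with $t(k)>h(k)$ for infinitely many $k\in M$.
\end{rem}

\section{A Banach space which is not weakly compactly generated}\label{sect:space}

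We begin with the main result and a consequence of it. The rest of the section is devoted to the construction of the space and to the negative half of the statement.

\begin{thm}\label{theo:main}
There is a Banach space $E$, of density character $\mathfrak b$, such that $FBL[E]$ is WCG and $E$ is not WCG.
\end{thm}

\begin{cor}\label{cor:main}
For this space $E$ and every operator $T$ from $E$ into a Banach lattice, the closed sublattice generated by $T(E)$ is WCG. In particular, $FBL^{(p)}[E]$ is WCG, and hence LWCG, for every $1\leq p\leq\infty$.
\end{cor}

\begin{proof}
The range of $\widehat T$ is dense in that sublattice, and operators with dense range preserve the property of being WCG.
\end{proof}

Fix an unbounded set $\U\subseteq\N^\N$ of nondecreasing functions with $|\U|=\mathfrak b$, and put $\Gamma:=\U\times\U$. Given $n\in\N$, we say that a set $A\subseteq\Gamma$ is
\begin{itemize}
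\item \emph{$n$-transversal} if $s(n)\neq s'(n)$,
\item \emph{$n$-vertical} if $s(n)=s'(n)$ and $t(n)\neq t'(n)$,
\item \emph{$n$-constant} if $s(n)=s'(n)$ and $t(n)=t'(n)$,
\end{itemize}
for all distinct $(s,t),(s',t')\in A$. For fixed $n$, a two-point set is of exactly one of these types. So two sets of different types have at most one point in common. Singletons are of all three types.

Consider the vector space with Hamel basis $\{a_{n,\gamma},b_{n,\gamma}:n\in\N,\gamma\in\Gamma\}$, and let $a^*_{n,\gamma},b^*_{n,\gamma}$ be the coordinate functionals. Put
\[
c_{n,\gamma}:=a_{n,\gamma}+b_{n,\gamma}\qquad\text{and}\qquad d^*_{n,\gamma}:=2^n(a^*_{n,\gamma}-b^*_{n,\gamma}).
\]
Let $X$ be the completion of this space under the norm
\[
\|x\|:=\sup_{n\in\N}\ \max\left\{\sup_A\sum_{\gamma\in A}|a^*_{n,\gamma}(x)|,\ \sup_B\sum_{\gamma\in B}|b^*_{n,\gamma}(x)|,\ \sup_{\gamma\in\Gamma}|d^*_{n,\gamma}(x)|\right\},
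\]
where $A$ runs over the $n$-vertical sets and $B$ over the $n$-transversal sets. Then $\|c_{n,\gamma}\|=1$, and $a^*_{n,\gamma},b^*_{n,\gamma},d^*_{n,\gamma}$ belong to $B_{X^*}$. Since finitely supported vectors are dense, $d^*_{n,\gamma}\to0$ in the $w^*$-topology as $n\to\infty$, for each fixed $\gamma$.

\begin{lem}\label{lem:signs}
Let $n\in\N$ and let $F\subseteq\Gamma$ be finite. The following estimates hold for all choices of signs, the sums being taken over $\gamma\in F$.
\begin{enumerate}
\item If $F$ is $n$-vertical, then $\|\sum\theta_\gamma a^*_{n,\gamma}\|\leq1$ and $\|\sum\theta_\gamma b_{n,\gamma}\|\leq2^n$.
\item If $F$ is $n$-transversal, then $\|\sum\theta_\gamma b^*_{n,\gamma}\|\leq1$ and $\|\sum\theta_\gamma a_{n,\gamma}\|\leq2^n$.
\item If $F$ is $n$-constant, then $\|\sum\theta_\gamma a_{n,\gamma}\|\leq2^n$ and $\|\sum\theta_\gamma c_{n,\gamma}\|\leq1$.
\end{enumerate}
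\end{lem}

\begin{proof}
The estimates for functionals are built into the norm. For each of the vectors, the first two terms in the definition of the norm are at most $1$, because the relevant coordinates either vanish or are summed over a set which meets $F$ in at most one point. The third term is at most $2^n$, and it vanishes for $\sum\theta_\gamma c_{n,\gamma}$.
\end{proof}

From now on we write $Z:=FBL[X]$ and identify $X$ with its canonical copy in $Z$. Let
\[
m_{n,\gamma}:=(a_{n,\gamma}\wedge c_{n,\gamma})^+-(a_{n,\gamma}\vee c_{n,\gamma})^-\in Z.
\]
At each point of $X^*$, this function is the median of $0$, $a_{n,\gamma}$ and $c_{n,\gamma}$. It therefore lies between any two of them, which gives
\begin{equation}\label{eq:median}
|m_{n,\gamma}|\leq|a_{n,\gamma}|\wedge|c_{n,\gamma}|\qquad\text{and}\qquad|m_{n,\gamma}-c_{n,\gamma}|\leq|b_{n,\gamma}|\wedge|c_{n,\gamma}|.
\end{equation}
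In particular $\|m_{n,\gamma}\|\leq1$, and we may define
\[
g_\gamma:=\sum_{n=1}^\infty2^{-n}m_{n,\gamma}\in Z\qquad(\gamma\in\Gamma).
\]
Let $J$ be the closed ideal of $Z$ generated by the elements
\begin{equation}\label{eq:generators}
|c_{n,\gamma}|\wedge|c_{k,\gamma'}|\qquad(n,k\in\N,\ \gamma,\gamma'\in\Gamma,\ \gamma\neq\gamma').
\end{equation}
The space that we are looking for is
\[
E:=\overline{\spann}\big(X\cup J\cup\{g_\gamma:\gamma\in\Gamma\}\big)\subseteq Z.
\]

\begin{lem}\label{lem:phi}
For each $\gamma\in\Gamma$ there is $\phi_\gamma\in E^*$ such that $\phi_\gamma(g_\gamma)=1$ and
\[
\phi_\gamma(f)=\lim_{n\to\infty}2^n\big(f(a^*_{n,\gamma})-f(b^*_{n,\gamma})\big)\qquad\text{for every }f\in E.
\]
\end{lem}

\begin{proof}
For $n\in\N$, define $\phi_{n,\gamma}\in Z^*$ by
\[
\phi_{n,\gamma}(f):=2^nf(a^*_{n,\gamma})-2^nf(b^*_{n,\gamma})-f(d^*_{n,\gamma}).
\]
It vanishes on $X$, whose elements are linear functions. The elements \eqref{eq:generators} vanish at the three points $a^*_{n,\gamma}$, $b^*_{n,\gamma}$, $d^*_{n,\gamma}$, hence so does every element of $J$. The same is true of $m_{k,\gamma'}$ when $(k,\gamma')\neq(n,\gamma)$. At those three points, the pair $(a_{n,\gamma},c_{n,\gamma})$ takes the values $(1,1)$, $(0,1)$ and $(2^n,0)$, so $m_{n,\gamma}$ takes the values $1$, $0$ and $0$. Therefore $\phi_{n,\gamma}(g_\gamma)=1$, and $\phi_{n,\gamma}(g_{\gamma'})=0$ for $\gamma'\neq\gamma$.

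It follows that the restriction of $\phi_{n,\gamma}$ to $E$ does not depend on $n$. Call it $\phi_\gamma$. The limit formula holds because $f(d^*_{n,\gamma})\to f(0)=0$, by the $w^*$-continuity of $f$ on $B_{X^*}$.
\end{proof}

\begin{thm}\label{theo:notWCG}
For every weakly compact set $K\subseteq E$ there are functions $P\colon\N\longrightarrow\N$ and $Q\colon\N^2\longrightarrow\N$ such that $\phi_{(s,t)}$ vanishes on $K$ whenever $(s,t)\in\Gamma$ satisfies
\begin{equation}\label{eq:escape}
s(n)>P(n)\quad\text{and}\quad t(n)>Q(n,s(n))\qquad\text{for infinitely many }n.
\end{equation}
Consequently, $E$ is not WCG.
\end{thm}

\begin{proof}
For $n\in\N$, put
\begin{align*}
A_n&:=\{\gamma\in\Gamma:|f(a^*_{n,\gamma})|>4^{-n}\text{ for some }f\in K\},\\
B_n&:=\{\gamma\in\Gamma:|f(b^*_{n,\gamma})|>4^{-n}\text{ for some }f\in K\}.
\end{align*}
By Lemmas \ref{lem:eval} and \ref{lem:signs}, $B_n$ has no infinite $n$-transversal subset and $A_n$ has no infinite $n$-vertical subset. The first fact gives $P(n)$ such that $s(n)\leq P(n)$ for all $(s,t)\in B_n$. The second gives, for each $k\in\N$, a number $Q(n,k)$ such that $t(n)\leq Q(n,k)$ for all $(s,t)\in A_n$ with $s(n)=k$.

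If $\gamma=(s,t)$ satisfies \eqref{eq:escape}, then $\gamma\notin A_n\cup B_n$ for infinitely many $n$. For those $n$ and every $f\in K$,
\[
2^n\big|f(a^*_{n,\gamma})-f(b^*_{n,\gamma})\big|\leq2^{1-n}.
\]
Hence $\phi_\gamma(f)=0$ by Lemma \ref{lem:phi}.

It remains to find such a $\gamma$. Since $\U$ is unbounded, there is $s\in\U$ for which $M:=\{n:s(n)>P(n)\}$ is infinite. By Remark \ref{rem:unbounded}, there is $t\in\U$ with $t(n)>Q(n,s(n))$ for infinitely many $n\in M$. Thus $K$ is annihilated by the nonzero functional $\phi_{(s,t)}$, and its linear span is not dense in $E$.
\end{proof}

\section{A weakly compactly generated free Banach lattice}\label{sect:lattice}

We keep the notation of the previous section and prove the positive half of Theorem \ref{theo:main}.

\begin{thm}\label{theo:WCG}
The Banach space $FBL[E]$ is WCG.
\end{thm}

The plan is to generate $FBL[E]$ by countably many $\tau$-compact sets. The first lemma takes care of $X$ and $J$, and the other two deal with the vectors $g_\gamma$.

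\begin{lem}\label{lem:ideal}
There are $\tau$-compact sets $Z_r,H_r\subseteq Z$, $r\in\N$, such that $\bigcup_rZ_r$ is dense in $Z$ and the closed linear span of $\bigcup_rH_r$ is $J$.
\end{lem}

\begin{proof}
For each $n$, the set $\Gamma$ is a countable union of $n$-constant sets. If $A$ is one of them, then Lemma \ref{lem:signs}(3), inequality \eqref{eq:signs} and Lemma \ref{lem:tau}(1) show that
\[
\{a_{n,\gamma}:\gamma\in A\}\cup\{0\}\qquad\text{and}\qquad\{c_{n,\gamma}:\gamma\in A\}\cup\{0\}
\]
are $\tau$-compact in $Z$. These countably many sets span a dense subspace of $X$, so they generate $Z$ as a Banach lattice. Lemma \ref{lem:tau}(2) provides an increasing sequence $(Z_r)$ of $\tau$-compact sets with dense union. We may assume that every $c_{n,\gamma}$ belongs to this union. Put
\[
G_r:=J\cap\{|f|\wedge|f'|:f,f'\in Z_r\},\qquad H_r:=\{f^+\wedge u:f\in Z_r,\ u\in G_r\}.
\]
As $J$ is a weakly closed ideal, $G_r$ and $H_r$ are $\tau$-compact subsets of $J$.

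Let $u$ be one of the elements \eqref{eq:generators}. Then $u\in G_r$ for all large $r$. If $0\leq h\leq u$, then $h=h^+\wedge u$ is a norm limit of elements $f^+\wedge u$ with $f\in\bigcup_rZ_r$. So the order interval $[0,u]$ lies in the closure of $\bigcup_rH_r$. By the Riesz decomposition property, these intervals span the ideal generated by \eqref{eq:generators}, which is dense in $J$.
\end{proof}

\begin{lem}\label{lem:ramsey}
Let $\Gamma'\subseteq\Gamma$ be infinite and let $r\in\N$. There are a set $F\subseteq\Gamma'$ with $|F|=2^r$ and vectors $v_\gamma\in g_\gamma+X$, $\gamma\in F$, such that
\begin{enumerate}
\item $S(v_\gamma:\gamma\in F)\leq K_Gr+1$,
\item $|v_\gamma|\wedge|v_{\gamma'}|\in J$ for all distinct $\gamma,\gamma'\in F$.
\end{enumerate}
\end{lem}

\begin{proof}
Colour each two-point subset of $\Gamma'$ by the list of its types for $n=1,\ldots,r$. By Ramsey's theorem there is $F\subseteq\Gamma'$, with $|F|=2^r$, which for every $n\leq r$ is $n$-vertical, $n$-transversal or $n$-constant. For $\gamma\in F$, set
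\[
m'_{n,\gamma}:=\begin{cases}m_{n,\gamma}-c_{n,\gamma}&\text{if $n\leq r$ and $F$ is $n$-vertical},\\ m_{n,\gamma}&\text{otherwise},\end{cases}
\]
and let $v_\gamma:=\sum_n2^{-n}m'_{n,\gamma}$. Then $v_\gamma\in g_\gamma+X$.

Let $n\leq r$. By \eqref{eq:median}, we have $|m'_{n,\gamma}|\leq|b_{n,\gamma}|$ if $F$ is $n$-vertical, and $|m'_{n,\gamma}|\leq|a_{n,\gamma}|$ in the other two cases. In every case, Lemma \ref{lem:signs} and \eqref{eq:signs} give $S(m'_{n,\gamma}:\gamma\in F)\leq K_G2^n$. For $n>r$ we use the trivial bound $S(m'_{n,\gamma}:\gamma\in F)\leq|F|=2^r$. Hence
\[
S(v_\gamma:\gamma\in F)\leq K_Gr+2^r\sum_{n>r}2^{-n}=K_Gr+1.
\]

For (2), note that \eqref{eq:median} also gives $|v_\gamma|\leq\sum_n2^{-n}|c_{n,\gamma}|$. If $\gamma\neq\gamma'$ and $N\in\N$, then
\[
\Big(\sum_{n\leq N}2^{-n}|c_{n,\gamma}|\Big)\wedge\Big(\sum_{k\leq N}2^{-k}|c_{k,\gamma'}|\Big)\leq\sum_{n,k\leq N}|c_{n,\gamma}|\wedge|c_{k,\gamma'}|\in J.
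\]
Since $J$ is a closed ideal, letting $N\to\infty$ finishes the proof.
\end{proof}

The space $E$ is only a subspace of $Z$, so \eqref{eq:krivine} is not available for operators defined on it. The ideal $J$ was put into $E$ to get around this.

\begin{lem}\label{lem:key}
Let $T$ be an operator from $E$ into a Banach lattice, and suppose that $T$ vanishes on $X$. Then $\{Tg_\gamma:\gamma\in\Gamma\}\cup\{0\}$ is $\tau$-compact.
\end{lem}

\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be infinite and $r\in\N$. Take $F$ and $(v_\gamma)_{\gamma\in F}$ as in Lemma \ref{lem:ramsey}. For $\gamma\in F$, define in $Z$
\[
y_\gamma:=\sum_{\gamma'\in F\setminus\{\gamma\}}|v_{\gamma'}|,\qquad u_\gamma:=(v_\gamma\wedge y_\gamma)\vee(-y_\gamma),\qquad w_\gamma:=v_\gamma-u_\gamma.
\]
We have
\[
|u_\gamma|=|v_\gamma|\wedge y_\gamma\leq\sum_{\gamma'\in F\setminus\{\gamma\}}|v_\gamma|\wedge|v_{\gamma'}|,
\]
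so $u_\gamma\in J$, and therefore $w_\gamma\in E$. Applying \eqref{eq:krivine} to the restriction of $T$ to the Banach lattice $J$, we get
\[
S(Tu_\gamma)\leq K_G\|T\|\,S(u_\gamma)\leq K_G\|T\|\,S(v_\gamma).
\]

On the other hand, $|w_\gamma|=(|v_\gamma|-y_\gamma)^+$. Thus $w_\gamma$ can be nonzero only at points where $|v_\gamma|$ is strictly larger than all the other $|v_{\gamma'}|$. So the $w_\gamma$ are pairwise disjoint, and $|\sum_\gamma\theta_\gamma w_\gamma|\leq\bigvee_\gamma|v_\gamma|$ for all signs. By \eqref{eq:signs},
\[
S(Tw_\gamma)\leq K_G\|T\|\max_\theta\Big\|\sum_{\gamma\in F}\theta_\gamma w_\gamma\Big\|\leq K_G\|T\|\,S(v_\gamma).
\]

Since $Tg_\gamma=Tv_\gamma=Tu_\gamma+Tw_\gamma$, we conclude that
\[
S(Tg_\gamma:\gamma\in F)\leq2K_G\|T\|(K_Gr+1).
\]
As $|F|^{1/2}=2^{r/2}$ and $r$ is arbitrary, Lemma \ref{lem:tau}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:WCG}]
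Write $\delta\colon E\longrightarrow FBL[E]$ for the canonical isometry. Its restriction to $X$ extends to a lattice homomorphism $\iota\colon Z\longrightarrow FBL[E]$. Since $E\subseteq Z$, we can define an operator
\[
T\colon E\longrightarrow FBL[E],\qquad Tf:=\delta(f)-\iota(f),
\]
and it vanishes on $X$. With $Z_r$ and $H_r$ as in Lemma \ref{lem:ideal}, consider the countably many sets
\[
\iota(Z_r),\qquad\delta(H_r),\qquad\{Tg_\gamma:\gamma\in\Gamma\}\cup\{0\}.
\]
All of them are $\tau$-compact in $FBL[E]$. For $\iota(Z_r)$ and $\delta(H_r)$ this follows from Lemma \ref{lem:tau}(3), applied to the ideals $Z$ and $J$ respectively. For the last set it is Lemma \ref{lem:key}.

Their closed linear span contains $\delta(J)$ and $\iota(Z)$. It therefore contains $\delta(X)=\iota(X)$, and also $\delta(g_\gamma)=\iota(g_\gamma)+Tg_\gamma$ for every $\gamma$. Hence it contains $\delta(E)$. So these sets generate $FBL[E]$ as a Banach lattice, and $FBL[E]$ is WCG by Lemma \ref{lem:tau}(2).
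\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Theorems \ref{theo:notWCG} and \ref{theo:WCG}, only the density character remains to be computed. The space $X$ is the closed linear span of $\mathfrak b$ vectors, and its subset $\{c_{1,\gamma}:\gamma\in\Gamma\}$ is $1$-separated. So $X$ has density character $\mathfrak b$. The same holds for the Banach lattice $Z$ that it generates, and $X\subseteq E\subseteq Z$.
\end{proof}

\section{Remarks and open questions}\label{sect:remarks}

We first check that the example is as small as possible. The following proposition combines the theorem of \cite{OTTT} with a known argument about subspaces of WCG spaces (see \cite{Avi}), which we include for convenience.

\begin{prop}\label{prop:density}
Let $W$ be a Banach space such that $FBL^{(p)}[W]$ is LWCG for some $1\leq p\leq\infty$. Then $W$ is the union of $\mathfrak d$ weakly compact sets. If the density character of $W$ is less than $\mathfrak b$, then $W$ is WCG.
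\end{prop}

\begin{proof}
By \cite{OTTT}, the assumption implies that $W$ is a subspace of a WCG space $Y$. Let $K\subseteq Y$ be an absolutely convex weakly compact set with dense linear span. For $s\in\N^\N$, the set
\[
L_s:=W\cap\bigcap_{n\in\N}\Big(s(n)K+\frac1nB_Y\Big)
\]
is weakly compact, by Grothendieck's criterion. Every $w\in W$ lies in $L_{s_w}$ for some $s_w\in\N^\N$. Moreover, if $s_w\leq^*s$, then $w\in L_{s+k}$ for some constant $k\in\N$. Letting $s$ run over a cofinal set gives the first assertion. If $W$ has a dense subset $D$ with $|D|<\mathfrak b$, then a single $s$ satisfies $s_w\leq^*s$ for all $w\in D$. Thus $D\subseteq\bigcup_kL_{s+k}$, and $W$ is WCG.
\end{proof}

So the least density character of a counterexample to the conjecture is exactly $\mathfrak b$. In particular, the conjecture holds for all spaces of density character $\aleph_1$ if and only if $\mathfrak b>\aleph_1$. The bound $\mathfrak d$ in Proposition \ref{prop:density} is attained as well.

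\begin{rem}
The size of $\U$ was used only to compute the density character. Let us run the construction with $\U$ the set of all nondecreasing functions. Then $FBL[E]$ is still WCG, and fewer than $\mathfrak d$ weakly compact sets cannot span a dense subspace of $E$.

Indeed, let $(K_\xi)$ be such a family, and let $P_\xi,Q_\xi$ be given by Theorem \ref{theo:notWCG}. The functions $P_\xi$ are not cofinal, so there is $s\in\U$ for which all the sets $M_\xi:=\{n:s(n)>P_\xi(n)\}$ are infinite. Put $h_\xi(n):=Q_\xi(n,s(n))$ for $n\in M_\xi$. With the notation of Remark \ref{rem:unbounded}, choose $t\in\U$ such that $t\not\leq^*\widetilde h_\xi$ for every $\xi$. Then $(s,t)$ satisfies \eqref{eq:escape} for every $\xi$, so $\phi_{(s,t)}$ vanishes on all the $K_\xi$.
\end{rem}

The conjecture is true for order continuous Banach lattices $W$. In that case $W$ is the image of $FBL[W]$ under a lattice homomorphism, and an order continuous LWCG Banach lattice is WCG \cite{AGLRT}. Rosenthal's non-WCG subspace of a WCG space has an unconditional basis \cite{Ros}, so its free Banach lattice is not LWCG. Together with Theorem \ref{theo:main}, this places the spaces $W$ with $FBL[W]$ LWCG strictly between the WCG spaces and their subspaces.

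\begin{question}
Is there an intrinsic description of the Banach spaces $W$ such that $FBL[W]$ is LWCG?
\end{question}

If $W$ is complemented in a Banach lattice, then the universal property makes it complemented in $FBL[W]$. For such spaces, $W$ is WCG as soon as $FBL[W]$ is. Hence our space $E$ is not isomorphic to a complemented subspace of any Banach lattice. We do not know what happens for Banach lattices under the weaker assumption.

\begin{question}
Let $W$ be a Banach lattice such that $FBL[W]$ is LWCG. Must $W$ be WCG?
\end{question}

Finally, the proof of Theorem \ref{theo:notWCG} rests on operators into $\ell_1$. The space $E$ contains this space isometrically: since $\U$ is unbounded, there is an infinite $n$-transversal set $A$ for some $n$, and $(c_{n,\gamma})_{\gamma\in A}$ is then isometrically equivalent to the unit vector basis of $\ell_1(A)$.

\begin{question}
Let $W$ be a Banach space which contains no copy of $\ell_1$ and such that $FBL[W]$ is LWCG. Must $W$ be WCG?
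\end{question}

\end{document}
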